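\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\0}{\mathbf{0}}
\newcommand{\dg}{\mathbf{d}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\red}{\leq_{\mathrm{W}}}
\newcommand{\sred}{\leq_{\mathrm{sW}}}
\newcommand{\cred}{\leq_{\mathrm{c}}}
\newcommand{\nsred}{\nleq_{\mathrm{sW}}}
\newcommand{\ncred}{\nleq_{\mathrm{c}}}

\begin{document}

\title{On Turing degrees bounding Ramsey's theorem}
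\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dorais, Dzhafarov, Hirst, Mileti, and Shafer proved that Ramsey's theorem for $n$-tuples and $j+1$ colors is not strongly Weihrauch reducible to Ramsey's theorem for $n$-tuples and $j$ colors. We show that the difference persists when all computable instances of the weaker theorem may be used together. For all $n,j \geq 2$, there is a Turing degree below $\0^{(n)}$ that computes an infinite homogeneous set for every computable $j$-coloring of $n$-tuples, but not for every computable $(j+1)$-coloring. This is one case of a complete classification. Each finite hypergraph determines a form of Ramsey's theorem, in which the colors used on a solution must form an independent set. For each $n \geq 2$, the hypergraphs on which a given degree fails form a filter in the homomorphism order, and we prove that every filter occurs. It follows that one of these principles reduces to another, in any of the usual senses involving a single round of applications, exactly when it does so by merging colors. In particular, we determine all such reductions between the achromatic Ramsey theorems $\RT^n_{k,\ell}$ of a fixed exponent $n \geq 2$.
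\end{abstract}

\maketitle

\section{Introduction}

Two theorems that are equivalent over a weak base theory may still differ in how hard their solutions are to compute. A proof of one from the other can use its hypothesis repeatedly, each time on an instance built from the solutions already found, and this nesting can hide a real difference in strength. The standard example is the number of colors in Ramsey's theorem. In this article, we determine what can be done with Ramsey's theorem when nesting is forbidden but the number of applications is unlimited.

We regard a theorem as a problem, with instances and solutions. A problem $\mathsf{P}$ is \emph{computably reducible} to $\mathsf{Q}$, written $\mathsf{P} \cred \mathsf{Q}$, if each instance $A$ of $\mathsf{P}$ computes an instance $B$ of $\mathsf{Q}$ such that $A \oplus S$ computes a solution to $A$ for every solution $S$ to $B$. If both computations are given by fixed functionals, the reduction is a \emph{Weihrauch reduction}, written $\red$. If in addition the second functional uses only $S$, it is a \emph{strong Weihrauch reduction}, written $\sred$. We write $\mathsf{Q}^*$ for the problem of solving any finite list of instances of $\mathsf{Q}$. See Simpson~\cite{Simpson} and Soare~\cite{Soare} for general background.

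\begin{statement}[$\RT^n_k$]
Every $f \colon [\omega]^n \to k$ is constant on $[S]^n$ for some infinite set $S$, called \emph{homogeneous} for $f$.
\end{statement}

The main theorem of Dorais, Dzhafarov, Hirst, Mileti, and Shafer~\cite[Theorem 3.1]{DDHMS} is that $\RT^n_k \nsred \RT^n_j$ whenever $n \geq 1$ and $k > j \geq 2$. Hirschfeldt and Jockusch~\cite{HJ} and Brattka and Rakotoniaina~\cite{BR} extended this to $\red$, and Patey~\cite{Patey-weakness} extended it to $\cred$ for $n \geq 2$. Allowing several applications in parallel required new ideas. Answering a question of Cholak, Dzhafarov, Hirschfeldt, and Patey~\cite{CDHP}, Liu~\cite{Liu} showed that stable Ramsey's theorem for pairs and three colors is not computably reducible to finite products of its two-color version. Cervelle, Gaudelier, and Levy Patey~\cite{CGP} then proved that $\RT^n_3 \ncred (\RT^n_2)^*$ for all $n \geq 2$.

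In these results, one is given finitely many instances of the weaker theorem and chooses solutions to suit them. We ask instead for one oracle that solves every computable instance.

\begin{definition}
A Turing degree $\dg$ \emph{bounds} a problem $\mathsf{P}$ if every computable instance of $\mathsf{P}$ has a $\dg$-computable solution.
\end{definition}

The degrees bounding $\RT^2_2$ are the Ramsey degrees of Mileti~\cite{Mileti}, and the general notion was studied by Patey~\cite{Patey-bounding}. If $\mathsf{P} \cred \mathsf{Q}^*$, then every degree bounding $\mathsf{Q}$ bounds $\mathsf{P}$. A separation by bounding degrees is therefore also a separation for each of the reducibilities above. It is remarked in~\cite{DDHMS} that no degree-theoretic distinction between two and three colors was then known. We obtain the following.

\begin{theorem}\label{T:colors}
For all $n,j \geq 2$, there is a degree $\dg \leq \0^{(n)}$ that bounds $\RT^n_j$ but does not bound $\RT^n_{j+1}$.
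\end{theorem}

The theorem is sharp in three respects.
\begin{itemize}
\item The bound $\0^{(n)}$ cannot be lowered to $\0^{(n-1)}$. Jockusch~\cite[Theorems 5.1 and 5.5]{Jockusch} showed that some computable instance of $\RT^n_2$ has no $\Sigma^0_n$ solution, while every computable instance of $\RT^n_k$ has a $\Pi^0_n$ solution.
\item The solutions cannot be computed from $\dg$ uniformly. By~\cite[Lemma 3.2]{DDHMS}, such a degree would compute $\emptyset^{(n)}$, and so would bound every $\RT^n_k$.
\item Nesting cannot be permitted, since two nested applications of $\RT^n_j$ solve $\RT^n_{j^2}$.
\end{itemize}

We derive Theorem~\ref{T:colors} from a classification that covers every way of restricting the set of colors used on a solution. A \emph{hypergraph} $G$ consists of a nonempty finite set $V(G)$ of vertices and a collection of subsets of $V(G)$, called edges, each of size at least $2$. A set of vertices is \emph{independent} if it includes no edge.

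\begin{statement}[$\RT^n_G$]
For every $f \colon [\omega]^n \to V(G)$, there is an infinite set $S$ such that $f([S]^n)$ is independent in $G$.
\end{statement}

The complete graph $K_k$ gives $\RT^n_k$. More generally, the hypergraph $K^{(\ell+1)}_k$ whose edges are all $(\ell+1)$-element subsets of $k$ gives the achromatic Ramsey theorem $\RT^n_{k,\ell}$, in which a solution may use $\ell$ of the $k$ colors. The case $\ell = k-1$ is the thin set theorem $\TS^n_k$.

\begin{definition}
Let $G$ and $H$ be hypergraphs.
\begin{enumerate}
\item A \emph{homomorphism} from $G$ to $H$ is a map $\varphi \colon V(G) \to V(H)$ such that $\varphi^{-1}(I)$ is independent in $G$ whenever $I$ is independent in $H$. We write $G \to H$ if one exists. For graphs, this is the usual notion.
\item The \emph{meet} $G \wedge H$ has vertex set $V(G) \times V(H)$, and its edges are the sets neither of whose projections is independent. Thus, a set is independent in $G \wedge H$ exactly when at least one of its projections is independent.
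\item A \emph{filter} is a possibly empty collection $\F$ of hypergraphs, each having at least one edge, that is closed under meets and contains $H$ whenever $G \in \F$ and $G \to H$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:main}
Fix $n \geq 2$, and let $\F$ be a collection of hypergraphs. There is a degree $\dg$ such that
\[
\F = \{ G : \dg \text{ does not bound } \RT^n_G \}
\]
if and only if $\F$ is a filter. In that case, we may take $\dg \leq \0^{(n)} \vee \deg(\F)$.
\end{theorem}

It follows that every degree bounding $\RT^n_H$ bounds $\RT^n_G$ if and only if $G \to H$ (Corollary~\ref{C:equivalence}). For the achromatic theorems this is an explicit inequality (Corollary~\ref{C:achromatic}). Its two extreme cases are the strictness of the Ramsey hierarchy in the number of colors and that of the thin set hierarchy, the latter previously known for $\red$ and $\cred$ from~\cite{DDHMS,HJ,Patey-weakness}.

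Our solutions are built from finite sets and infinite reservoirs, following Seetapun and Slaman~\cite{SS} and Cholak, Jockusch, and Slaman~\cite{CJS}. From Liu~\cite{Liu} we take the idea of forming the $\Pi^0_1$ class of all colorings that resist diagonalization, paired with colorings that encode them, and using the size of its projection to find new reservoirs. In~\cite{Liu,CGP}, the reservoirs come from special basis theorems for three colors against two. Our main new tool, proved in Section~\ref{S:reservoir}, finds them in any Scott ideal and for arbitrary hypergraphs. Section~\ref{S:pairs} combines it with a priority argument to treat infinitely many instances at once, and Section~\ref{S:main} completes the proofs.

Our notation is standard. We identify $k \in \omega$ with $\{0,\ldots,k-1\}$, finite sets with their increasing enumerations, and finite objects such as hypergraphs with their codes. We write $E < X$ if each element of $E$ is less than each element of $X$. We write $Y \gg X$ if $Y$ computes a path through every infinite $X$-computable binary tree. A \emph{Scott ideal} is a nonempty collection $\M$ of sets that is closed under join, is closed downward under $\leq_T$, and contains some $Y \gg X$ for each $X \in \M$. A set $P$ \emph{enumerates} $\M$ if the members of $\M$ are exactly the columns $\{x : \seq{e,x} \in P\}$. We then call $e$ an \emph{index} for the corresponding member.

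\section{Hypergraphs and the merging of colors}

We begin with the reductions that do exist, and with the easy direction of Theorem~\ref{T:main}.

\begin{proposition}\label{P:merge}
If $G \to H$, then $\RT^n_G \sred \RT^n_H$ for all $n \geq 1$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a homomorphism, and send the instance $f$ to $\varphi \circ f$. If $I = \varphi(f([S]^n))$ is independent in $H$, then $f([S]^n) \subseteq \varphi^{-1}(I)$ is independent in $G$.
\end{proof}

\begin{proposition}\label{P:necessity}
For each $n$ and each degree $\dg$, the hypergraphs $G$ such that $\dg$ does not bound $\RT^n_G$ form a filter.
\end{proposition}

\begin{proof}
If $G$ has no edges, then $\omega$ solves every instance of $\RT^n_G$. Upward closure follows from Proposition~\ref{P:merge}. Finally, let $f$ and $g$ be computable instances of $\RT^n_G$ and $\RT^n_H$ with no $\dg$-computable solutions. The coloring $\mathbf{x} \mapsto (f(\mathbf{x}),g(\mathbf{x}))$ is a computable instance of $\RT^n_{G \wedge H}$, and each of its solutions solves $f$ or solves $g$.
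\end{proof}

We shall use two kinds of filter. Let $\chi(G)$ be the chromatic number of $G$, that is, the least number of independent sets covering $V(G)$.

\begin{proposition}\label{P:filters}
The following collections are computable filters:
\begin{enumerate}
\item $\{H : G \to H\}$, for any $G$ with at least one edge;
\item $\{H : \chi(H) > j\}$, for any $j \geq 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both collections are computable, and their members have edges. They are upward closed because homomorphisms compose, and because they pull back covers by independent sets. It remains to consider meets.

For (1), if $\varphi$ and $\psi$ are homomorphisms from $G$ to $H$ and to $H'$, then $a \mapsto (\varphi(a),\psi(a))$ is a homomorphism from $G$ to $H \wedge H'$.

For (2), suppose $\chi(H),\chi(H') > j$, and take $j$ independent sets in $H \wedge H'$. Each is included in a set $F \times V(H')$ or a set $V(H) \times F'$, with $F$ or $F'$ independent. Choose $a \in V(H)$ outside all these $F$, and $b \in V(H')$ outside all these $F'$. Then $(a,b)$ is not covered.
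\end{proof}

\begin{proposition}\label{P:numerical}
Let $1 \leq \ell < k$ and $1 \leq p < j$. Then $K^{(\ell+1)}_k \to K^{(p+1)}_j$ if and only if
\begin{equation}\label{E:numerical}
p \lfloor k/j \rfloor + \min\{p,\ k \bmod j\} \leq \ell.
\end{equation}
\end{proposition}

\begin{proof}
A map from $k$ to $j$ is a homomorphism exactly when its $p$ largest fibers have total size at most $\ell$. Write $k = qj + t$ with $0 \leq t < j$. If all fibers have size $q$ or $q+1$, this total is $pq + \min\{p,t\}$. No map has a smaller total. Indeed, if the $p$th largest fiber has size at least $q+1$, the total is at least $pq+p$. Otherwise, the remaining $j-p$ fibers have size at most $q$, and the total is at least $k - (j-p)q = pq+t$.
\end{proof}

\section{The Reservoir Theorem}\label{S:reservoir}

For this section, fix a Scott ideal $\M$, a hypergraph $G$ with at least one edge, and hypergraphs $H_0,\ldots,H_{r-1}$, where $r \geq 0$. Put $V = V(G)$, and let $\mu$ be the uniform product measure on $V^\omega$. For any set $U$, let
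\[
\Omega_U = V^U \times \prod_{i<r} V(H_i)^\omega.
\]
We write points of this space as $(h,y_0,\ldots,y_{r-1})$, and use square brackets for the clopen set defined by a condition, as in $[h(u) = a]$. Finally, fix a class $\Q \subseteq \Omega_\omega$ that is $\Pi^0_1$ relative to a member of $\M$, and whose projection $\pi(\Q)$ to $V^\omega$ has positive measure.

One should think of a point of $\Q$ as an attempt to encode $h$ into the colorings $y_i$. The next theorem says that, unless some $y_i$ could be obtained by merging colors, there are infinite solutions to the $y_i$ that jointly fail to confine $h$ to a given independent set at any large argument.

\begin{theorem}[Reservoir Theorem]\label{T:reservoir}
Suppose $G \not\to H_i$ for all $i < r$, and let $X_0,\ldots,X_{r-1} \in \M$ be infinite. Then there are independent sets $I_i \subseteq V(H_i)$, for $i<r$, with the following property. For each independent $F \subseteq V$, there are infinite sets $R_i \subseteq X_i$ in $\M$ and an $N \in \omega$ such that
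\[
\Q \cap [h(u) \notin F] \cap \bigcap_{i<r} [y_i(E_i) \subseteq I_i] \neq \emptyset
\]
for all $u \geq N$ and all finite sets $E_i \subseteq R_i$.
\end{theorem}

The natural plan is to choose the elements of the $R_i$ one at a time, keeping the projection of the displayed set of positive measure for every $u \geq N$. However, the quantifier over $u$ makes this condition too complex to recognize within $\M$. We therefore record the properties of measure that we need in a first-order theory, and pass to a model whose elementary diagram is in $\M$. This may add nonstandard values of $u$, but it lets us decide the quantifier.

\begin{lemma}\label{L:large}
There are a countable set $U \supseteq \omega$ and a family of clopen subsets of $\Omega_U$, called \emph{large}, with the following properties.
\begin{enumerate}
\item[(L1)] The set $\Omega_U$ is large, and so is every clopen superset of a large set. If a union of two clopen sets is large, then one of them is large.
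\item[(L2)] If a large set depends on no coordinate $h(u)$ with $u \in U \setminus \omega$, then, viewed as a subset of $\Omega_\omega$, it meets $\Q$.
\item[(L3)] For each large $B$ and each $m \geq 1$, there is a finite $J \subseteq U$ such that $B \cap [h(u_1) = \cdots = h(u_m) = a]$ is large for all $a \in V$ and all $u_1,\ldots,u_m \in U \setminus J$.
\item[(L4)] Let $J \subseteq U$ be finite and let $F \subsetneq V$. The collection of clopen sets $B$ such that $B \cap [h(u) \notin F]$ is large for every $u \in U \setminus J$ is c.e.\ in a member of $\M$.
\end{enumerate}
In \textup{(L4)}, the elements of $U$ are coded by numbers, and clopen sets are given by finite Boolean expressions.
\end{lemma}

\begin{proof}
An \emph{expression} $b(\mathbf{z})$ is a finite Boolean combination of conditions of two kinds: $h(z) = a$, where $z$ is one of the variables $\mathbf{z}$ and $a \in V$; and $y_i(x) = w$, where $i<r$, $x \in \omega$, and $w \in V(H_i)$. For any set $U$, substituting a tuple $\mathbf{u}$ from $U$ for $\mathbf{z}$ gives a clopen set $b(\mathbf{u}) \subseteq \Omega_U$, and every clopen set has this form. Whether $b(\mathbf{u}) \subseteq b'(\mathbf{u}')$ depends only on which entries of $\mathbf{u}$ and $\mathbf{u}'$ are equal. This relation is therefore expressed by a quantifier-free formula in the language of equality, which can be found effectively. We denote it by $b(\mathbf{z}) \subseteq b'(\mathbf{z}')$.

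Consider the first-order language with a constant for each $u \in \omega$, and a relation symbol for each expression $b(\mathbf{z})$ and each integer $t \geq 1$. We write the corresponding atomic formula as $L_t(b(\mathbf{z}))$. Its intended meaning is that $b(\mathbf{z})$ has measure at least $1/t$. Fix $t_0$ with $\mu(\pi(\Q)) \geq 1/t_0$, and let $\top$ be an expression for the whole space. Let $T$ consist of the universal closures of the following formulas:
\begin{enumerate}
\item[(a)] $u \neq u'$, for distinct constants $u$ and $u'$;
\item[(b)] $L_{t_0}(\top)$;
\item[(c)] $\bigl(L_t(b(\mathbf{z})) \text{ and } b(\mathbf{z}) \subseteq b'(\mathbf{z}')\bigr) \Rightarrow L_{t'}(b'(\mathbf{z}'))$, for $t \leq t'$;
\item[(d)] $L_t(b(\mathbf{z}) \cup b'(\mathbf{z}')) \Rightarrow \bigl(L_{2t}(b(\mathbf{z})) \text{ or } L_{2t}(b'(\mathbf{z}'))\bigr)$;
\item[(e)] $\neg L_t(b(\mathbf{u}))$, whenever $\mathbf{u}$ is a tuple of constants with $b(\mathbf{u}) \cap \Q = \emptyset$;
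\item[(f)] for $a \in V$ and $m,t \geq 1$, with $q = 4mt^2|V|^m$ and $t' = 2t|V|^m$,
\begin{multline*}
L_t(b(\mathbf{z})) \Rightarrow (\exists v_1,\ldots,v_q)(\forall u_1,\ldots,u_m \notin \{v_1,\ldots,v_q\})\\
L_{t'}\bigl(b(\mathbf{z}) \cap [h(u_1) = \cdots = h(u_m) = a]\bigr).
\end{multline*}
\end{enumerate}
By compactness of $\Omega_\omega$, the side condition in (e) is c.e.\ in a member of $\M$. Hence so is $T$.

We show that $T$ has a model with universe $\omega$. For $h \in \pi(\Q)$, let $\mathbf{y}(h)$ be the leftmost $\mathbf{y}$ such that $(h,\mathbf{y}) \in \Q$, with respect to a fixed ordering of the coordinates in type at most $\omega$. This is a Borel function of $h$. For clopen $B \subseteq \Omega_\omega$, put
\[
B^* = \{ h \in \pi(\Q) : (h,\mathbf{y}(h)) \in B \},
\]
and interpret $L_t(b(\mathbf{u}))$ as $\mu(b(\mathbf{u})^*) \geq 1/t$. Axioms (a)--(e) are immediate.

For (f), suppose $\mu(B^*) \geq 1/t$, and fix $a$ and $m$. For $S \subseteq \omega$ with $1 \leq |S| \leq m$, let $C_S$ be the set of $h \in V^\omega$ with constant value $a$ on $S$. Call $S$ \emph{bad} if $\mu(B^* \cap C_S) < \mu(C_S)/(2t)$. The function
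\[
\xi_S = 1 - \frac{\mathbf{1}_{C_S}}{\mu(C_S)}
\]
has mean $0$ and satisfies $\|\xi_S\|_2^2 \leq |V|^m$. If $S$ is bad, its integral over $B^*$ exceeds $1/(2t)$. If $S_1,\ldots,S_s$ are pairwise disjoint bad sets, then the $\xi_{S_l}$ are independent, and hence orthogonal. By the Cauchy--Schwarz inequality,
\[
\frac{s}{2t} \leq \int_{B^*} \sum_{l=1}^s \xi_{S_l} \, d\mu \leq \Bigl\| \sum_{l=1}^s \xi_{S_l} \Bigr\|_2 \leq \sqrt{s|V|^m},
\]
so $s \leq 4t^2|V|^m$. The union of a maximal pairwise disjoint family of bad sets thus has at most $q$ elements. Any $S$ disjoint from this union is not bad, so $\mu(B^* \cap C_S) \geq 1/t'$. This verifies (f).

Thus $T$ is consistent. By Craig's trick, it has a set of axioms in $\M$. The completeness theorem holds in every Scott ideal \cite[Theorem IV.3.3]{Simpson}: each consistent set of sentences in $\M$ has a countable model whose elementary diagram is in $\M$. Let $\mathfrak{U}$ be such a model of $T$, with universe $U$. By (a), we may identify each $u \in \omega$ with the element it names. Call $b(\mathbf{u}) \subseteq \Omega_U$ \emph{large} if $\mathfrak{U} \models L_t(b(\mathbf{u}))$ for some $t$. By (c), this depends only on the set and not on its presentation. Now (L1) follows from (b)--(d), (L2) from (e), and (L3) from (f).

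For (L4), we claim that $B = b(\mathbf{u})$ has the stated property if and only if there is a $t \geq 1$ such that
\begin{equation}\label{E:uniform}
\mathfrak{U} \models (\forall z \notin J)\ L_t\bigl(b(\mathbf{u}) \cap [h(z) \notin F]\bigr).
\end{equation}
Certainly \eqref{E:uniform} implies the property. Conversely, if $B$ has the property then $B$ is large. Apply (f) with $m=1$ and some $a \notin F$. Together with (c), this gives one value of $t$ that works for all but finitely many $z$. Each of the remaining $z \notin J$ has a value of its own, and by (c) the greatest of these finitely many values satisfies \eqref{E:uniform}. This proves the claim. The existence of such a $t$ is c.e.\ in the elementary diagram of $\mathfrak{U}$, so (L4) holds.
\end{proof}

The proof of the theorem begins with a maximality argument, similar in spirit to the locking of components in~\cite[Section 2]{Liu}.

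\begin{proof}[Proof of Theorem~\ref{T:reservoir}]
Fix $U$ and the large sets given by Lemma~\ref{L:large}. Call a clopen set \emph{small} if it is not large. For each $i<r$, fix a nonprincipal ultrafilter on $X_i$, and let ``almost all $x \in X_i$'' refer to it. The ultrafilters serve only to show that certain searches halt, so their complexity does not matter. Call a function $v \colon X_i \to U$ \emph{escaping} if, for each $u \in U$, we have $v(x) \neq u$ for almost all $x$. For example, $v(x) = x$ is escaping.

Let $i<r$, let $I$ be independent in $H_i$, and let $B$ be large. Say that $(i,I)$ is \emph{blocked on $B$} if there are an independent $F \subseteq V$ and an escaping $v \colon X_i \to U$ such that
\[
B \cap [y_i(x) \in I] \cap [h(v(x)) \notin F]
\]
is small for almost all $x \in X_i$. A pair blocked on $B$ is blocked on every large subset of $B$. As there are only finitely many pairs, we may choose a large $B_0$ on which as many as possible are blocked. Then any pair that is blocked on a large subset of $B_0$ is already blocked on $B_0$.

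\medskip
\noindent \emph{Claim 1. For each $i<r$, there is an independent $I_i \subseteq V(H_i)$ such that $(i,I_i)$ is not blocked on $B_0$.}

Suppose that $(i,I)$ is blocked on $B_0$ for every independent $I$, with witnesses $F_I$ and $v_I$. Apply (L3) to $B_0$, with $m$ the number of independent sets of $H_i$, to get a finite set $J$. Choose $x \in X_i$ so that, for every independent $I$, we have $v_I(x) \notin J$ and the set
\begin{equation}\label{E:small}
B_0 \cap [y_i(x) \in I] \cap [h(v_I(x)) \notin F_I]
\end{equation}
is small. For each $a \in V$, the set
\[
C_a = B_0 \cap \bigcap_I [h(v_I(x)) = a]
\]
is large. By (L1), there is a vertex $\varphi(a)$ of $H_i$ such that $C_a \cap [y_i(x) = \varphi(a)]$ is large. If $\varphi(a) \in I$ and $a \notin F_I$, then this large set is included in the small set \eqref{E:small}, which is impossible. Hence $\varphi^{-1}(I) \subseteq F_I$ for every independent $I$. So $\varphi$ is a homomorphism from $G$ to $H_i$, contrary to hypothesis. This proves Claim~1.

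\medskip
We show that these $I_i$ are as required. Fix an independent $F \subseteq V$. Since $G$ has an edge, $F \neq V$. So by (L3), there is a finite $J \subseteq U$ such that $B_0 \cap [h(u) \notin F]$ is large for all $u \in U \setminus J$. Call a clopen set $B$ \emph{good} if $B \cap [h(u) \notin F]$ is large for all $u \in U \setminus J$. Thus $B_0$ is good, and every good set is large.

\medskip
\noindent \emph{Claim 2. If $B \subseteq B_0$ is good and $i<r$, then $B \cap [y_i(x) \in I_i]$ is good for almost all $x \in X_i$.}

If not, there is a function $v \colon X_i \to U \setminus J$ such that
\[
B \cap [y_i(x) \in I_i] \cap [h(v(x)) \notin F]
\]
is small for almost all $x$. If $v$ is escaping, then $(i,I_i)$ is blocked on $B$. Otherwise, there is a $u \notin J$ such that $v(x) = u$ for almost all $x$. Then $B' = B \cap [h(u) \notin F]$ is large because $B$ is good, and $B' \cap [y_i(x) \in I_i]$ is small for almost all $x$. So $(i,I_i)$ is blocked on $B'$, as witnessed by $F$ and any escaping function. In either case $(i,I_i)$ is blocked on a large subset of $B_0$, and hence on $B_0$. This contradiction proves Claim~2.

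\medskip
Now build the sets $R_i$ as follows. Start with $B = B_0$, and run through the numbers $i<r$ cyclically. At a step for $i$, search for an $x \in X_i$, greater than all numbers chosen so far, such that $B \cap [y_i(x) \in I_i]$ is good. Put $x$ into $R_i$, and replace $B$ by this intersection. Each search halts by Claim~2. By (L4), the procedure is computable in a member of $\M$. Since it lists each $R_i$ in increasing order, each $R_i$ is an infinite member of $\M$.

Let $N$ exceed every element of $J \cap \omega$. Given finite sets $E_i \subseteq R_i$, some good set produced above is included in $\bigcap_{i<r} [y_i(E_i) \subseteq I_i]$. So for each natural number $u \geq N$, the set
\[
[h(u) \notin F] \cap \bigcap_{i<r} [y_i(E_i) \subseteq I_i]
\]
is large. By (L2), it meets $\Q$.
\end{proof}

\section{Infinitely many colorings of pairs}\label{S:pairs}

In this section, fix a Scott ideal $\M$ enumerated by a set $P$. We first choose the colorings that are to remain unsolved. Let $\seq{c_G : G \text{ a hypergraph}}$ be a $P'$-computable point of $\prod_G V(G)^\omega$ that is $1$-generic relative to $P$, for the forcing whose conditions are finite partial assignments. We use only the following consequence of genericity.

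\begin{itemize}
\item[$(\dagger)$] If $G_0,\ldots,G_s$ are distinct, then every $\Pi^0_1(P)$ subclass of $(\prod_{l \leq s} V(G_l))^\omega$ containing the coloring $u \mapsto (c_{G_0}(u),\ldots,c_{G_s}(u))$ has nonempty interior, and hence positive measure.
\end{itemize}

\begin{theorem}\label{T:pairs}
Let $\F$ be a nonempty filter, and let $O \geq_T P'' \oplus \F$. For each $i \in \omega$, let $H_i \notin \F$ be a hypergraph, let $A_i \in \M$ be infinite, and let $g_i \colon [A_i]^2 \to V(H_i)$ belong to $\M$. Suppose that $H_i$ and indices for $A_i$ and $g_i$ can be found $O$-computably from $i$. Then there is a set $D \leq_T O$ such that:
\begin{enumerate}
\item for each $i$, there is an infinite $D$-computable set $S_i \subseteq A_i$ with $g_i([S_i]^2)$ independent in $H_i$;
\item for each $G \in \F$, there is no infinite $D$-c.e.\ set $W$ with $c_G(W)$ independent in $G$.
\end{enumerate}
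\end{theorem}

\begin{proof}
Each $S_i$ will be a column of $D$. We cannot tell in advance which independent set of $H_i$ to use for it, so we arrange the possible choices on a tree. The Reservoir Theorem will guarantee that at each stage, some choice makes progress.

A \emph{node} is a string $\alpha \in \omega^{<\omega}$ such that $\alpha(i)$ is (the code of) an independent set of $H_i$ for each $i < |\alpha|$. The nodes form a finitely branching tree. A string $\beta$ is \emph{to the left} of $\alpha$, and $\alpha$ is \emph{to the right} of $\beta$, if they are incomparable and $\beta$ is smaller at the first place where they differ. Our requirements are the following, for $i,e \in \omega$, $G \in \F$, and $F$ independent in $G$:
\[
\begin{array}{rcl}
\mathcal{P}_i & : & \text{a new element is added to } S_i;\\
\mathcal{N}_{e,G,F} & : & W_e^D \text{ is finite, or contains a } u \text{ with } c_G(u) \notin F.
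\end{array}
\]
List them $O$-computably so that each $\mathcal{P}_i$ appears infinitely often, and only at positions greater than $i$. Nodes of length $m$ work for the requirement at position $m$.

\medskip
\noindent \emph{Construction.} At the start of each stage, we have:
\begin{itemize}
\item a binary string $\delta$, which will be an initial segment of $D$;
\item for each $i$, an infinite set $X_i \subseteq A_i$ in $\M$, given by an index;
\item for each $\beta \in \omega^{<\omega}$, a number $t_\beta$, which determines the \emph{column of $\beta$}, namely column $\seq{\beta,t_\beta}$ of $D$;
\item a finite set of \emph{satisfied} nodes, closed under initial segments.
\end{itemize}
Initially, $\delta$ is empty, $X_i = A_i$, $t_\beta = 0$, and no node is satisfied. At any given stage, the function $\beta \mapsto t_\beta$ will be computable, being determined by the finitely many earlier actions. Let $E_\beta$ be the set of numbers that $\delta$ puts in the column of $\beta$. We maintain the following for every node $\beta$ of length $i+1$:
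\begin{equation}\label{E:invariant}
\begin{gathered}
E_\beta \subseteq A_i, \qquad E_\beta < X_i,\\
g_i(x,z) \in \beta(i) \text{ for all } x \in E_\beta \text{ and } z \in E_\beta \cup X_i \text{ with } x<z.
\end{gathered}
\end{equation}

Let $\alpha$ be a node, and let $Y_i \subseteq X_i$ for $i<|\alpha|$. For $\sigma \succeq \delta$, let $E^\alpha_i(\sigma)$ be the set of new numbers that $\sigma$ adds to the column of $\alpha \res (i+1)$. We call $\sigma$ an \emph{$\alpha$-extension from $\vec{Y}$} if:
\begin{itemize}
\item $\sigma$ adds nothing to the column of any string to the left of $\alpha$;
\item for each $i<|\alpha|$, we have $E^\alpha_i(\sigma) \subseteq Y_i$ and $g_i([E^\alpha_i(\sigma)]^2) \subseteq \alpha(i)$.
\end{itemize}
No restriction is placed on the other columns. The set of such $\sigma$ is computable from the $Y_i$ and $g_i$ with $i<|\alpha|$.

Say that $\sigma$ \emph{succeeds for $\alpha$} if $\alpha$ works for $\mathcal{P}_i$ and $E^\alpha_i(\sigma) \neq \emptyset$, or if $\alpha$ works for $\mathcal{N}_{e,G,F}$ and $W_e^\sigma$ contains a $u$ with $c_G(u) \notin F$. There are two ways in which $\alpha$ may act.

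\medskip
\noindent \emph{Case 1.} There is an $\alpha$-extension $\sigma$ from $\vec{X}$ that succeeds for $\alpha$, and such that
\[
X_i^\sigma = \{ z \in X_i : (\forall x \in E^\alpha_i(\sigma))[x<z \text{ and } g_i(x,z) \in \alpha(i)] \}
\]
is infinite for each $i<|\alpha|$. Then $\alpha$ may act by replacing $\delta$ with $\sigma 0$, and $X_i$ with $X_i^\sigma$ for each $i<|\alpha|$.

\medskip
\noindent \emph{Case 2.} The node $\alpha$ works for some $\mathcal{N}_{e,G,F}$, and there are infinite sets $R_i \subseteq X_i$ in $\M$ and an $N$ such that $W_e^\sigma \subseteq [0,N)$ for every $\alpha$-extension $\sigma$ from $\vec{R}$. Then $\alpha$ may act by replacing $\delta$ with $\delta 0$, and $X_i$ with $R_i$ for each $i<|\alpha|$.

\medskip
Call a node \emph{eligible} if it is not satisfied but all its proper initial segments are. At each stage, we search for an eligible $\alpha$ and witnesses to one of the two cases. We let $\alpha$ act accordingly, and declare it satisfied. We then \emph{initialize} every $\beta$ that properly extends $\alpha$ or lies to the right of $\alpha$. This means that $\beta$ is declared not satisfied, and $t_\beta$ is reset to the length of the new $\delta$. Since $\seq{\seq{\beta,t},x} \geq t$, the new column of $\beta$ is empty.

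This preserves \eqref{E:invariant}. For nodes to the left of $\alpha$, the set $E_\beta$ is unchanged and $X_i$ can only shrink. For initial segments of $\alpha$, we use the definitions of $\alpha$-extension and of $X_i^\sigma$. All other nodes have been initialized.

\medskip
\noindent \emph{Verification.} We first show that the search at each stage halts. The set $\mathcal{B}$ of eligible nodes is finite. If $r$ is the greatest of their lengths, then every node of length $r$ extends a member of $\mathcal{B}$. Suppose Case~1 applies to no member of $\mathcal{B}$.

Choose a nonempty finite list of distinct members of $\F$ that includes each hypergraph $G$ mentioned in a requirement $\mathcal{N}_{e,G,F}$ of a node in $\mathcal{B}$. Let $G^*$ be the meet of this list, and let $c \colon \omega \to V(G^*)$ be the product of the corresponding colorings $c_G$. As $\F$ is a filter, $G^* \in \F$. Hence $G^*$ has an edge, and $G^* \not\to H_i$ for all $i$.

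For $\alpha \in \mathcal{B}$, define an independent set $F_\alpha \subseteq V(G^*)$ and sets $W_\alpha^\sigma$ as follows. If $\alpha$ works for $\mathcal{N}_{e,G,F}$, let $F_\alpha$ be the set of vertices whose $G$-coordinate is in $F$, and let $W_\alpha^\sigma = W_e^\sigma$. If $\alpha$ works for $\mathcal{P}_i$, let $F_\alpha = \emptyset$, and let $W_\alpha^\sigma$ be $\omega$ if $E^\alpha_i(\sigma) \neq \emptyset$ and $\emptyset$ otherwise. In both cases, $\sigma$ succeeds for $\alpha$ exactly when $c(W_\alpha^\sigma) \nsubseteq F_\alpha$.

Let $\Q$ be the class of all $(h,y_0,\ldots,y_{r-1})$ in $V(G^*)^\omega \times \prod_{i<r} V(H_i)^\omega$ such that, for each $\alpha \in \mathcal{B}$ and each $\alpha$-extension $\sigma$ from $\vec{X}$,
\begin{equation}\label{E:Q}
(\forall i<|\alpha|)\bigl[y_i(E^\alpha_i(\sigma)) \subseteq \alpha(i)\bigr] \quad \Longrightarrow \quad h(W_\alpha^\sigma) \subseteq F_\alpha.
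\end{equation}
This class is $\Pi^0_1$ relative to the join of the $X_i$ and $g_i$ for $i<r$, which is in $\M$. By compactness, its projection $\pi(\Q)$ is a $\Pi^0_1(P)$ class.

We claim that $c \in \pi(\Q)$. For each $i<r$, fix a nonprincipal ultrafilter on $X_i$. For $x \in X_i$, let $y_i(x)$ be the value of $g_i(x,z)$ for almost all $z \in X_i$, and define $y_i$ arbitrarily off $X_i$. If the hypothesis of \eqref{E:Q} holds for these $y_i$, then each $X_i^\sigma$ belongs to the corresponding ultrafilter, and so is infinite. Since Case~1 fails, $\sigma$ does not succeed for $\alpha$, that is, $c(W_\alpha^\sigma) \subseteq F_\alpha$. Thus $(c,y_0,\ldots,y_{r-1}) \in \Q$, as claimed. By $(\dagger)$, the class $\pi(\Q)$ has positive measure.

Apply the Reservoir Theorem to $G^*$ and $\Q$ to obtain $I_0,\ldots,I_{r-1}$. The node $\seq{I_0,\ldots,I_{r-1}}$ extends some $\alpha \in \mathcal{B}$. Let $\vec{R}$ and $N$ be given by the theorem for $F = F_\alpha$, and let $\sigma$ be an $\alpha$-extension from $\vec{R}$. For each $u \geq N$, some point of $\Q$ satisfies the hypothesis of \eqref{E:Q} and has $h(u) \notin F_\alpha$, so $u \notin W_\alpha^\sigma$. Hence $W_\alpha^\sigma \subseteq [0,N)$ for every such $\sigma$.

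It follows that $\alpha$ does not work for any $\mathcal{P}_i$. If it did, we could add a single large element of $R_i$ to the column of $\alpha \res (i+1)$, and obtain a $\sigma$ with $W_\alpha^\sigma = \omega$. So Case~2 applies to $\alpha$, and the search halts.

Given indices for the finitely many members of $\M$ involved, $P''$ can decide whether proposed witnesses to either case are correct, and can find indices for the new sets $X_i$. Since $\delta$ grows at each stage, the union $D$ of these strings is computable from $O$.

\medskip
Let $\tau$ be the leftmost path through the tree of nodes such that, for each $\alpha \prec \tau$, there are infinitely many stages at which some node $\gamma \succeq \alpha$ acts. As the tree is finitely branching, $\tau$ exists, and for each $\alpha \prec \tau$ there are only finitely many stages at which a node to the left of $\alpha$ acts.

By induction on length, each $\alpha \prec \tau$ is eventually satisfied forever. Indeed, from some stage on, no proper initial segment of $\alpha$ and no node to its left acts, so $\alpha$ is not initialized again. The next time a node $\gamma \succeq \alpha$ acts, $\alpha$ either is already satisfied or becomes so.

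Fix $\alpha \prec \tau$, and let $s$ be the last stage at which it acts. Then $\alpha$ is never initialized after stage $s$, so every node $\gamma$ that acts later properly extends $\alpha$ or lies to its right. Consequently, from stage $s$ on, no initial segment of $\alpha$ and no string to the left of $\alpha$ changes its column. Each string to the left of $\alpha$ is to the left of every such $\gamma$, so nothing is added to its column. For $i<|\alpha|$, the node $\alpha \res (i+1)$ is an initial segment of $\gamma$ or is to the left of $\gamma$, so anything added to its column comes from the current $X_i$.

Let $S_i$ be the set of numbers that $D$ puts in the final column of $\tau \res (i+1)$. Then $S_i \leq_T D$. By \eqref{E:invariant}, we have $S_i \subseteq A_i$ and $g_i([S_i]^2) \subseteq \tau(i)$. Infinitely many $\alpha \prec \tau$ work for $\mathcal{P}_i$, and the last action of each adds a new element to $S_i$. This proves (1).

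For (2), consider the node $\alpha \prec \tau$ working for $\mathcal{N}_{e,G,F}$, and the last stage $s$ at which it acts. If it acts by Case~1, then $W_e^D$ contains a $u$ with $c_G(u) \notin F$. Suppose it acts by Case~2, with witnesses $\vec{R}$ and $N$. By the observations above and \eqref{E:invariant}, every sufficiently long initial segment of $D$ is an $\alpha$-extension from $\vec{R}$, in the sense of stage $s$. So $W_e^D \subseteq [0,N)$. Thus every requirement $\mathcal{N}_{e,G,F}$ is met, and (2) follows.
\end{proof}

\section{Ramsey's theorem in all exponents}\label{S:main}

To pass from pairs to $n$-tuples, we work over $\emptyset^{(n-2)}$, as is done for computable reducibility in~\cite{Patey-weakness,CGP}. We use three standard facts.

First, by the low basis theorem of Jockusch and Soare~\cite{JS}, every nonempty $\Pi^0_1(Z)$ subclass of $2^\omega$ has a member $Y$ with $(Y \oplus Z)' \leq_T Z'$. Second, for each $Z$ there is a nonempty $\Pi^0_1(Z)$ class each of whose members enumerates a Scott ideal containing $Z$ (see~\cite[Section VIII.2]{Simpson}). Third, suppose that $A$ is infinite, that $f$ is a coloring of $[A]^{m+1}$ with finitely many colors, and that both are $Z$-computable. Then every $Y \gg Z'$ computes an infinite $B \subseteq A$ such that the color of a tuple in $[B]^{m+1}$ depends only on its first $m$ entries. This is Jockusch's construction of prehomogeneous sets as paths through a $Z$-computable finitely branching tree; see~\cite[Section 5]{Jockusch} and~\cite{HJ}.

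\begin{lemma}\label{L:prehomogeneous}
Let $n \geq 2$, and let $\M$ be a Scott ideal containing $\emptyset^{(n-2)}$. For each hypergraph $H$ and each computable $f \colon [\omega]^n \to V(H)$, there are an infinite $A \in \M$ and a coloring $g \colon [A]^2 \to V(H)$ in $\M$ such that
\[
f(x_0,\ldots,x_{n-1}) = g(x_0,x_1)
\]
for all $x_0 < \cdots < x_{n-1}$ in $A$.
\end{lemma}

\begin{proof}
If $n=2$, take $A = \omega$ and $g = f$. Otherwise, let $Y_0 = \emptyset$. For $0<t<n-2$, choose $Y_t \gg \emptyset^{(t)}$ with $Y_t' \leq_T \emptyset^{(t+1)}$, and choose $Y_{n-2} \gg \emptyset^{(n-2)}$ in $\M$. Then $Y_{t+1} \gg Y_t'$ for all $t<n-2$.

We show by induction that $Y_t$ computes an infinite set on which $f$ depends only on the first $n-t$ entries. For $t=0$, take $\omega$. Given such a set for $t$, the induced coloring of its $(n-t)$-tuples is $Y_t$-computable, and the third fact above gives the set for $t+1$. Let $A$ be the set obtained for $t=n-2$, and let $g$ be the induced coloring.
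\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
One direction is Proposition~\ref{P:necessity}. For the other, let $\F$ be a filter. If $\F$ is empty, take $\dg = \0^{(n)}$. This degree bounds every $\RT^n_k$ by~\cite[Theorem 5.5]{Jockusch}, and hence every $\RT^n_G$. So assume $\F \neq \emptyset$.

Choose a set $P$ with $P' \leq_T \emptyset^{(n-1)}$ that enumerates a Scott ideal $\M$ containing $\emptyset^{(n-2)}$. Let the colorings $c_G \leq_T P'$ be as in Section~\ref{S:pairs}, and let $O = \emptyset^{(n)} \oplus \F$, so that $P'' \leq_T O$. Using $O$, list as $(H_i,f_i)$ all pairs consisting of a hypergraph $H_i \notin \F$ and an index for a computable coloring $f_i \colon [\omega]^n \to V(H_i)$. For each $i$, search for indices of $A_i$ and $g_i$ in $\M$ as in Lemma~\ref{L:prehomogeneous}. The conditions on these indices are $\Pi^0_2(P)$, so the search is $O$-computable.

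Let $D \leq_T O$ be given by Theorem~\ref{T:pairs}, and let $\dg$ be its degree. For each $i$, the set $f_i([S_i]^n) \subseteq g_i([S_i]^2)$ is independent in $H_i$. Thus $\dg$ bounds $\RT^n_H$ for every $H \notin \F$.

Now let $G \in \F$. Since $c_G \leq_T \emptyset^{(n-1)}$, repeated use of the limit lemma gives a computable $f \colon [\omega]^n \to V(G)$ such that
\[
c_G(x) = \lim_{x_1} \cdots \lim_{x_{n-1}} f(x,x_1,\ldots,x_{n-1})
\]
for all $x$. If $S$ is infinite, the limits can be taken along $S$, so $c_G(S) \subseteq f([S]^n)$. By part (2) of Theorem~\ref{T:pairs}, no solution to $f$ is even c.e.\ in $D$. So $\dg$ does not bound $\RT^n_G$.
\end{proof}

The next corollary contains Theorem~\ref{T:colors}, since $\chi(K_k) = k$. It says that a single degree can bound $\RT^n_j$ and no principle $\RT^n_G$ beyond those obtained from it by merging colors.

\begin{corollary}\label{C:chromatic}
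For all $n,j \geq 2$, there is a degree $\dg \leq \0^{(n)}$ that bounds $\RT^n_G$ if and only if $\chi(G) \leq j$. In particular, $\dg$ bounds $\RT^n_{k,\ell}$ if and only if $k \leq j\ell$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:main} to the second filter in Proposition~\ref{P:filters}, and note that $\chi(K_k^{(\ell+1)}) = \lceil k/\ell \rceil$.
\end{proof}

\begin{corollary}\label{C:equivalence}
For $n \geq 2$ and hypergraphs $G$ and $H$, the following are equivalent:
\begin{enumerate}
\item $G \to H$;
\item $\RT^n_G \sred \RT^n_H$;
\item $\RT^n_G \red \RT^n_H$;
\item $\RT^n_G \cred \RT^n_H$;
\item $\RT^n_G \cred (\RT^n_H)^*$;
\item every degree bounding $\RT^n_H$ bounds $\RT^n_G$.
\end{enumerate}
Conditions \textup{(1)} and \textup{(2)} are also equivalent for $n=1$.
\end{corollary}

\begin{proof}
Proposition~\ref{P:merge} shows that (1) implies (2), and each of (2)--(5) immediately implies the next. If (1) fails, then $G$ has an edge. So $\F = \{G' : G \to G'\}$ is a filter that contains $G$ but not $H$, and (6) fails by Theorem~\ref{T:main}.

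For the last assertion, suppose that $G \not\to H$ but that $\RT^1_G \sred \RT^1_H$ via $\Phi$ and $\Psi$. Take $c_G$ and $D$ from the proof of Theorem~\ref{T:main}, for this same filter and exponent $2$. The coloring $\Phi(c_G)$ is $\Delta^0_2$, so it is the limit of a computable $g \colon [\omega]^2 \to V(H)$. Let $S \leq_T D$ be a solution to $g$. Then $S$ also solves $\Phi(c_G)$, so $\Psi(S)$ is a $D$-computable solution to $c_G$. This contradicts part (2) of Theorem~\ref{T:pairs}.
\end{proof}

Together with Proposition~\ref{P:numerical}, this gives the following.

\begin{corollary}\label{C:achromatic}
Let $n \geq 2$, $1 \leq \ell < k$, and $1 \leq p < j$. Then $\RT^n_{k,\ell}$ reduces to $\RT^n_{j,p}$, in any one of the senses \textup{(2)}--\textup{(6)} above, if and only if
\[
p \lfloor k/j \rfloor + \min\{p,\ k \bmod j\} \leq \ell.
\]
\end{corollary}

For $\ell = p = 1$, the inequality says that $k \leq j$. For $\ell = k-1$ and $p = j-1$, it says that $k \geq j$. Between these two chains the order is not linear: for example, $\RT^n_2$ and $\RT^n_{5,2}$ are incomparable.

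For Ramsey's theorem itself, we can also let the exponent vary.

\begin{corollary}\label{C:lexicographic}
Let $m,n,j,k \geq 2$. Every degree bounding $\RT^m_j$ bounds $\RT^n_k$ if and only if either $n<m$, or $n=m$ and $k \leq j$.
\end{corollary}

\begin{proof}
Brattka and Rakotoniaina~\cite{BR} showed that $\RT^n_k \sred \RT^{n+1}_2$ for all $n$ and $k$. Hence $\RT^n_k \sred \RT^m_j$ whenever the stated condition holds. If it fails, then for the same reason $\RT^m_{j+1} \sred \RT^n_k$. So the degree given by Theorem~\ref{T:colors} for $m$ and $j$ bounds $\RT^m_j$ but not $\RT^n_k$.
\end{proof}

\section{Questions}

Our results concern a single round of applications. The construction does not iterate, because the colorings $c_G$ need not be generic relative to $D$. Since $t$ nested applications of $\RT^2_j$ solve $\RT^2_{j^t}$, the natural extension of Theorem~\ref{T:colors} to several rounds is the following, which we have not been able to settle.

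\begin{question}
Let $j,t \geq 2$. Are there degrees $\0 = \dg_0 \leq \cdots \leq \dg_t$ such that each $\dg_{s+1}$ computes a solution to every $\dg_s$-computable instance of $\RT^2_j$, but $\dg_t$ does not bound $\RT^2_{j^t+1}$?
\end{question}

Corollary~\ref{C:lexicographic} compares different exponents only for homogeneous sets. The results on thin sets in~\cite[Section 5]{DDHMS} suggest that the general answer is more intricate.

\begin{question}
Let $2 \leq n < m$. For which hypergraphs $G$ and $H$ does every degree bounding $\RT^m_H$ bound $\RT^n_G$?
\end{question}

\end{document}
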